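\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[title]{appendix}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assump}{Assumption}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Up}{\Upsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

\title{Minimax Noise Equalization for Low-Rank Signals\\ under General Variance Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
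Rescaling the rows and columns of a data matrix can make heteroskedastic noise behave spectrally like white noise. The required scaling factors depend on the unknown noise variances and must be estimated in the presence of a low-rank signal. The Dyson Equalizer of Landa and Kluger and its recent iterative successor accomplish this, but the best attainable accuracy has been unknown. We determine it up to constant factors. Consider an $m\times n$ matrix with $m\le n$, whose signal has arbitrary strength and row and column leverage scores at most $\kappa_1$ and $\kappa_2$. When $m,\kappa_1,\kappa_2$ scale as powers of $n$, the minimax relative errors of the row and column factors are of order
\[
\sqrt{\frac{\log n}{n}}+\frac1m+\frac{\kappa_1}{\log^2 n}\sqrt{\frac mn}
\qquad\text{and}\qquad
\sqrt{\frac{\log n}{m}}+\frac{\kappa_2}{\log^2 n}\sqrt{\frac nm},
\]
throughout the open range of exponents in which the second expression tends to zero. A polynomial-time estimator attains these rates for every variance profile that is bounded above and below, with no further condition on the rank. It multiplies two bi-cross-validation residuals, from which a Chebyshev filter has removed signal components even below the spectral detection threshold.
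\end{abstract}

\section{Introduction}
Spectral methods for noisy data are usually calibrated for noise of constant variance, a property that many datasets lack. We study this mismatch in the model
\begin{equation}
Y=X+E\in\mathbb{R}^{m\times n},\qquad m\le n,
\end{equation}
where $X$ is a deterministic signal of rank $r$, and the $E_{ij}$ are independent and centered with unknown variances $S_{ij}$ of order one. We write $D\{v\}$ for the diagonal matrix with diagonal $v$, and $\langle v\rangle$ for the average entry of $v$. Division of vectors is entrywise. By Sinkhorn's theorem~\cite{sinkhorn}, there are unique positive vectors $\x\in\mathbb{R}^m$ and $\y\in\mathbb{R}^n$, the \emph{scaling factors}, such that
\begin{equation}\label{eq:scaling}
\x=\frac1n S\,\frac1\y,\qquad \y=\frac1m S^T\frac1\x,\qquad \langle\x\rangle=1.
\end{equation}
The last condition only fixes a scalar ambiguity. The matrix $\widetilde E=D\{\x\}^{-1/2}E\,D\{\y\}^{-1/2}$ has average variance one in every row and column, and its spectrum follows the Marchenko--Pastur (MP) law~\cite{biwhitening}. Estimating $\x$ and $\y$ therefore makes the standard spectral threshold available under heteroskedastic noise.

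Leeb~\cite{leeb} estimated these factors from row and column norms, which is accurate when $S$ has rank one and the signal is weak. Landa, Zhang, and Kluger~\cite{biwhitening} treated general $S$ when the variance is a quadratic function of the mean. The Dyson Equalizer of Landa and Kluger~\cite{dyson} needs neither a weak signal nor a mean--variance relation. Let $X=U\Sigma V^T$ be the compact SVD, and suppose that the \emph{leverage scores} satisfy
\begin{equation}\label{eq:leverage}
\ell_i:=\|U^Te_i\|^2\le\kappa_1,\qquad \ell'_j:=\|V^Te_j\|^2\le\kappa_2 .
\end{equation}
With $\kappa=\max\{\kappa_1,\kappa_2\}$, and under a different convention for the scalar ambiguity, the main result of~\cite{dyson} (Theorem~14 therein) reads
\begin{equation}\label{eq:old}
\Big\|\frac{\hat\x-\x}{\x}\Big\|_\infty\lesssim n^{\epsilon-1/2}+\kappa+\iota,\qquad
\Big\|\frac{\hat\y-\y}{\y}\Big\|_\infty\lesssim \frac nm\big(n^{\epsilon-1/2}+\kappa+\iota\big).
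\end{equation}
Here $\iota$ is the distance between the solutions of the Dyson equations for $S$ and for $\x\y^T$, which is small under an incoherence condition on $S$. The theorem requires $r\le n^{1/2-c}$ and polynomially small right-hand sides, so its second bound needs $m\ge n^{1/2+c}$.

The closest later work is BRINE~\cite{brine}, which removes the incoherence condition by iteratively equalizing the diagonal of the resolvent. Its geometric convergence is proved for bounded aspect ratios, and its error bounds assume that the rank does not grow too quickly. To our knowledge, no minimax lower bound has been proved for this problem. In particular, it was not known whether the terms in~\eqref{eq:old} come from the method or from the problem itself.

\subsection{Our results and contributions}
The signal affects the attainable accuracy through the two quantities
\begin{equation}
\beta_1=\kappa_1\sqrt{m/n},\qquad \beta_2=\kappa_2\sqrt{n/m}.
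\end{equation}
Theorem~\ref{thm:upper} shows that Algorithm~\ref{alg}, run with an integer parameter $L$, satisfies
\begin{equation}\label{eq:new}
\Big\|\frac{\hat\x-\x}{\x}\Big\|_\infty\lesssim C_0^L\Big(\sqrt{\frac{\log n}{n}}+\frac1m\Big)+\frac{\beta_1}{L^2},\qquad
\Big\|\frac{\hat\y-\y}{\y}\Big\|_\infty\lesssim C_0^L\sqrt{\frac{\log n}{m}}+\frac{\beta_2}{L^2}.
\end{equation}
We assume the moment and variance bounds of~\cite{dyson}, and that $\kappa_1$ and $\beta_2$ are polynomially small. These conditions hold whenever both bounds in~\eqref{eq:old} apply. They also allow any variance pattern, ranks as large as $m^{1-c}$, and $m$ as small as $n^c$.

Already for $L=1$, the factor $n/m$ in~\eqref{eq:old} becomes $\sqrt{n/m}$. For example, if $m=n^{3/4}$ and the signal is fully delocalized with bounded rank, then the bound for $\hat\y$ improves from $n^{\epsilon-1/4}$ to $n^{-3/8}\sqrt{\log n}$. When the leverage term dominates, taking $L$ proportional to $\log n$ gains a further factor $\log^2n$, also for square matrices. Theorem~\ref{thm:lower} shows that no estimator can do better, and Corollary~\ref{cor:minimax} records the resulting minimax rates.

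\begin{algorithm}
\caption{Cross-residual equalization}\label{alg}
\begin{algorithmic}[1]
\Statex \textbf{Input:} $Y\in\mathbb{R}^{m\times n}$, constants $\delta,K>0$, and an integer $L\ge1$. Put $\zeta=\delta/3$ and $\tau=K\sqrt{mn}$.
\State Assign each row to one of $I_0,I_1,I_2$ and each column to one of $J_0,J_1,J_2$, independently and uniformly. Let $Y^{pq}$ be the $I_p\times J_q$ block of $Y$, with indices taken modulo $3$.
\State For each block $W=Y^{pq}$, start from $d^{(0)}=0$ and compute, for $k=0,\dots,k_*=\lceil1/\zeta\rceil$,
\[
R_k=\big(I+(WW^T-D\{d^{(k)}\})/\eta_k\big)^{-1},\qquad d^{(k+1)}=d^{(k)}+\eta_k(\one-\diag R_k),
\]
where $\eta_k=n^{\zeta}\max\{n^{1-k\zeta},\sqrt{mn}\}$. Set $\hat a=d^{(k_*+1)}$ and $\hat b=\diag(W^TR_{k_*}W)$.
\State For each block, set $\Gamma^{pq}=\oint\Gamma(z)\,d\nu(z)$, where $\nu$ is defined in~\eqref{eq:nu} and
\[
\Gamma(z)=\hat\Lambda W^T\big(z\tau I-D\{\hat a\}+W\hat\Lambda W^T\big)^{-1},\qquad \hat\Lambda=\big(I-D\{\hat b\}/(z\tau)\big)^{-1}.
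\]
\State With $\circ$ denoting the entrywise product, form the matrix $\hat S$ with blocks
\[
\hat S^{pq}=\big(Y^{pq}-Y^{p,q+1}\Gamma^{p+1,q+1}Y^{p+1,q}\big)\circ\big(Y^{pq}-Y^{p,q+2}\Gamma^{p+2,q+2}Y^{p+2,q}\big).
\]
\State Starting from $\hat\x^{(0)}=\one$, iterate $\hat\y^{(k)}=\frac1m\hat S^T(1/\hat\x^{(k)})$ and $\hat\x^{(k+1)}=\frac1n\hat S(1/\hat\y^{(k)})$. At $k=\lceil\log^2n\rceil$, return $\hat\x=\hat\x^{(k+1)}/\langle\hat\x^{(k+1)}\rangle$ and $\hat\y=\langle\hat\x^{(k+1)}\rangle\hat\y^{(k)}$. If any operation above is undefined, return vectors of ones.
\end{algorithmic}
\end{algorithm}

Several ingredients come from earlier work. Residuals of the form used in Step~4 are those of bi-cross-validation~\cite{owenperry,owenwang}. The diagonal corrections in Step~3 are a rectangular form of those in the Bethe Hessian~\cite{bethe}; a different way to remove the effect of a variance profile, by random splitting, appears in~\cite{bao}. Step~2 combines the resolvent idea of~\cite{dyson} with the diagonal imputation of HeteroPCA~\cite{heteropca}, and Step~5 follows~\cite{biwhitening} in scaling an entrywise estimate of $S$. Pairing polynomial approximation with moment matching is classical in functional estimation~\cite{lns,wuyang}, and Kong and Valiant~\cite{kong} used polynomial approximation for the residual variance in regression. Our contribution is the combination that attains~\eqref{eq:new}, together with the matching lower bound.

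Section~\ref{sec:method} derives the method and states the results, and Section~\ref{sec:app} gives their spectral consequence. Section~\ref{sec:disc} lists what remains open. The main proofs are in the appendices.

\section{Method derivation and analysis}\label{sec:method}
\subsection{Preliminaries}
Our first two assumptions are those of~\cite{dyson}, with the noise multiplied by $\sqrt n$.

\begin{assump}\label{as:mom}
There are constants $\mu_k$ such that $\E|E_{ij}|^k\le\mu_k$ for all $i,j$ and $k\in\mathbb{N}$.
\end{assump}
\begin{assump}\label{as:var}
There is a constant $c_*>0$ such that $S_{ij}\ge c_*$ for all $i,j$.
\end{assump}
\begin{assump}\label{as:lev}
There is a constant $\delta>0$ such that~\eqref{eq:leverage} holds with $m^{-1}\le\kappa_1\le n^{-\delta}$ and $n^{-1}\le\kappa_2\le n^{-\delta}\sqrt{m/n}$.
\end{assump}

Since $\sum_i\ell_i=\sum_j\ell_j'=r$, Assumption~\ref{as:lev} implies
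\begin{equation}\label{eq:basic}
m\ge n^{3\zeta},\qquad \max\{\kappa_1,\kappa_2,\beta_1,\beta_2\}\le n^{-3\zeta},\qquad \frac rm\le\kappa_1,\qquad \frac r{\sqrt{mn}}\le\min\{\beta_1,\beta_2\}.
\end{equation}

Throughout, $\|\cdot\|$ is the Euclidean or operator norm, and constants may depend on $\delta$, $c_*$, and $\{\mu_k\}$. We take $K$ to be a sufficiently large constant. A bound holds \emph{with high probability} if, for every $t>0$, it fails with probability $O(n^{-t})$; its constant factor may depend on $t$. We write $\xi\prec\psi$, or $\xi=O_\prec(\psi)$, if $|\xi|\le n^\epsilon\psi$ with high probability for every $\epsilon>0$. All such bounds are uniform in the indices and deterministic vectors involved, so polynomially many of them hold simultaneously. The letter $\Up$ denotes a quantity $CC_0^L$, where both constants may change from line to line and $C_0$ does not depend on $t$.

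\subsection{Method derivation}
Each factor in Step~4 equals $E^{pq}$ plus the error made in predicting $X^{pq}$ from three other blocks. The two predictions use disjoint blocks, so $E^{pq}$ and the two errors are independent. The bias of $\hat S^{pq}$ is therefore the product of the two mean prediction errors, whatever the variance pattern. For a block $W$ on $I\times J$ with matrix $\Gamma$, the systematic part of the prediction error is governed by the $r\times r$ matrix
\begin{equation}\label{eq:M}
M=\Sigma-\Sigma V_J^T\,\Gamma\,U_I\Sigma,
\end{equation}
where $U_I$ and $V_J$ consist of the indicated rows of $U$ and $V$. We choose $\Gamma$ to make $M$ small.

Let $E_0$ be the noise in this block, and let $a$ and $b$ be the row and column sums of its variances. For $|z-1|\le1/2$, define
\begin{equation}\label{eq:G}
\G=\begin{bmatrix} zI-D\{a\}/\tau & E_0/\sqrt\tau\\ E_0^T/\sqrt\tau & -I+D\{b\}/(z\tau)\end{bmatrix}^{-1},\qquad
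\cM=\begin{bmatrix} z^{-1}I&0\\0&-I\end{bmatrix}.
\end{equation}
The diagonal terms are chosen so that $\cM$ solves the Dyson equation for every $S$. The following lemmas, proved in Appendices~\ref{app:pilot} and~\ref{app:iso}, show that Step~2 estimates these terms and that $\G$ is close to $\cM$.

\begin{lem}\label{lem:pilot}
Under Assumptions~\ref{as:mom} and~\ref{as:lev}, $\|\hat a-a\|_\infty\prec n^{-\zeta}\sqrt{mn}$ and $\|\hat b-b\|_\infty\prec n^{-\zeta}m$.
\end{lem}

\begin{lem}\label{lem:iso}
Under Assumptions~\ref{as:mom} and~\ref{as:lev}, $u^T(\G-\cM)v\prec m^{-1/2}$ for deterministic unit vectors $u,v$ and $|z-1|\le1/2$.
\end{lem}

As a consequence, using $\Gamma(z)$ in~\eqref{eq:M} approximately multiplies the singular value $\sigma_k$ of $X$ by $z/(z+s_k^2)$, where $s_k=\sigma_k/(3\sqrt\tau)$. This suppresses strong components but leaves weak ones. To suppress those as well, we average over $z$. Let $p_L$ be the polynomial of degree $L$ defined by
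\[
p_L(\cos^2\phi)=\frac{\cos\phi\,\sin(2L\phi)}{2L\sin\phi}.
\]
Then $p_L(0)=0$ and $p_L(1)=1$, and the Chebyshev recurrence bounds the coefficients of $p_L$ by $C^L$. On the positively oriented circle $|z-1|=1/2$, put
\begin{equation}\label{eq:nu}
d\nu(z)=-p_L\Big(\frac1{1-z}\Big)\frac{dz}{2\pi\imath z}.
\end{equation}
The total variation of $\nu$ is at most $C^L$. The residue theorem and the substitution $s=\tan\phi$ give
\begin{equation}\label{eq:filter}
\oint d\nu=1,\qquad \oint\frac{z\,d\nu(z)}{z+s^2}=p_L\Big(\frac1{1+s^2}\Big),\qquad \Big|s\,p_L\Big(\frac1{1+s^2}\Big)\Big|\le\frac1{2L}\quad(s\ge0).
\end{equation}
Hence the matrix $M_*=D\{(\sigma_kp_L(1/(1+s_k^2)))_{k\le r}\}$ satisfies $\|M_*\|\le3\sqrt\tau/(2L)$ for every signal. The next proposition is proved in Appendix~\ref{app:gamma}.

\begin{prop}\label{prop:gamma}
Under Assumptions~\ref{as:mom} and~\ref{as:lev}, with high probability the matrix $\Gamma=\Gamma^{pq}$ of the block $I\times J=I_p\times J_q$ is well defined and real, and
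\begin{equation}\label{eq:gamma}
\|\Gamma\|\le\frac{\Up}{\sqrt m},\qquad \|\Sigma V_J^T\Gamma\|\le\Up,\qquad \|\Gamma U_I\Sigma\|\le\Up\sqrt{\frac\tau m},\qquad \|M\|\le\Up\sqrt\tau .
\end{equation}
Moreover, $\|(M-M_*)v\|+\|(M-M_*)^Tv\|\prec\Up n^{-\zeta}\sqrt\tau$ for every deterministic unit vector $v$.
\end{prop}

The proof also shows that $\Gamma(z)$ is analytic for $|z-1|\le1/2$. The integral in Step~3 is thus a linear combination of $\Gamma(1)$ and its first $L-1$ derivatives, and the algorithm uses polynomially many arithmetic operations.

\subsection{Convergence analysis}
We can now state our upper bound, whose proof is given in Appendix~\ref{app:upper}.

\begin{thm}\label{thm:upper}
Under Assumptions~\ref{as:mom}--\ref{as:lev}, there are constants $K,C_0,c_0>0$ with the following property. For every $t>0$ there is $C>0$ such that, for each integer $1\le L\le c_0\log n$, the output of Algorithm~\ref{alg} satisfies
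\begin{align}
\Big\|\frac{\hat\x-\x}{\x}\Big\|_\infty&\le C\bigg[C_0^L\Big(\sqrt{\frac{\log n}{n}}+\frac1m\Big)+\frac{\kappa_1}{L^2}\sqrt{\frac mn}\bigg],\\
\Big\|\frac{\hat\y-\y}{\y}\Big\|_\infty&\le C\bigg[C_0^L\sqrt{\frac{\log n}{m}}+\frac{\kappa_2}{L^2}\sqrt{\frac nm}\bigg]
\end{align}
with probability at least $1-Cn^{-t}$.
\end{thm}

The algorithm does not use the rank, and the bounds do not involve the singular values of $X$. The entries of $\hat S$ can be negative, so the classical theory of Sinkhorn's iteration does not apply to Step~5. We show instead that two consecutive half-steps form a contraction near the iterates computed from $S$.

\subsection{Minimax optimality}
Consider all models satisfying Assumptions~\ref{as:mom} and~\ref{as:var} and the bounds~\eqref{eq:leverage}. Let $\mathcal R_\x$ be the infimum of those $\varepsilon$ for which some, possibly randomized, estimator has $\|(\hat\x-\x)/\x\|_\infty\le\varepsilon$ with probability at least $3/4$ in every such model. Define $\mathcal R_\y$ in the same way. To make the class nontrivial, we assume in this subsection that $c_*\le1/2$ and $\mu_k\ge\E|\mathcal N(0,2)|^k$.

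\begin{thm}\label{thm:lower}
For every $\delta>0$ there are $c,C>0$ such that, if $n\ge C$, $n^\delta\le m\le n$, $C\log n/m\le\kappa_1\le1$, and $C\log n/n\le\kappa_2\le1$, then
\[
\mathcal R_\x\ge c\Big(\sqrt{\frac{\log n}{n}}+\frac1m+\frac{\beta_1}{\log^2n}\Big),\qquad
\mathcal R_\y\ge c\Big(\sqrt{\frac{\log n}{m}}+\min\Big\{1,\frac{\beta_2}{\log^2n}\Big\}\Big).
\]
If the class is restricted to signals of rank at most $L+1$, where $2\le L\le\log n$, then these bounds hold with $1/\log^2n$ replaced by $n^{-2/L}/L^2$. All terms except $1/m$ arise already for Gaussian noise with a variance matrix of rank one.
\end{thm}

The proof is in Appendix~\ref{app:lower}. The leverage terms come from weak components that together imitate a change in the variance of one row or column. The term $1/m$ arises because a row whose variances differ cannot be distinguished from a row with constant variance and a different noise distribution.

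It was conjectured in~\cite{dyson} that some delocalization of the signal is necessary. Theorem~\ref{thm:lower} quantifies this for the estimation of the scaling factors: a polynomial rate for $\y$ requires $\beta_2$ to be polynomially small, and consistency fails once $\kappa_2\ge\sqrt{m/n}\log^2n$.

\begin{cor}\label{cor:minimax}
Let $m\asymp n^\gamma$, $\kappa_1\asymp n^{-\delta_1}$, and $\kappa_2\asymp n^{-\delta_2}$, with fixed exponents $0<\delta_1<\gamma\le1$ and $(1-\gamma)/2<\delta_2<1$. Then
\[
\mathcal R_\x\asymp\sqrt{\frac{\log n}{n}}+\frac1m+\frac{\kappa_1}{\log^2n}\sqrt{\frac mn},\qquad
\mathcal R_\y\asymp\sqrt{\frac{\log n}{m}}+\frac{\kappa_2}{\log^2n}\sqrt{\frac nm}.
\]
\end{cor}
\begin{proof}
Both theorems apply for small $\delta$ and large $n$. If $\beta_1=O(n^{-1/2}+m^{-1})$, estimate $\x$ with $L=1$. Otherwise $\beta_1$ exceeds $n^{-1/2}+m^{-1}$ by a power of $n$, and we take $L=\lceil c\log n\rceil$ with $c$ small. For $\y$, compare $\beta_2$ with $m^{-1/2}$ in the same way.
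\end{proof}

\section{Application to signal detection}\label{sec:app}
Let $\hat Y=D\{\hat\x\}^{-1/2}YD\{\hat\y\}^{-1/2}$, and define $\hat E$ analogously. The spectral guarantee of~\cite{dyson} now holds without incoherence and for ranks up to $n^{1-\delta}$.

\begin{cor}
Under Assumptions~\ref{as:mom}--\ref{as:lev}, let $L=1$ and $m/n\to\varrho\in(0,1]$. Almost surely, the empirical spectral distribution of $\hat E\hat E^T/n$ converges to the MP law with ratio $\varrho$ and variance one, and its largest eigenvalue converges to $(1+\sqrt\varrho)^2$.
\end{cor}
\begin{proof}
Under Assumptions~\ref{as:mom} and~\ref{as:var}, both conclusions hold for $\widetilde E$ by Proposition~4.1 in~\cite{biwhitening}. By Theorem~\ref{thm:upper} and the Borel--Cantelli lemma, $\hat E=D_1\widetilde ED_2$ with $\|D_1-I\|+\|D_2-I\|\to0$ almost surely. The singular values of the two matrices therefore agree up to a uniform factor $1+o(1)$.
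\end{proof}

By Weyl's inequality, for each fixed $\varepsilon>0$ the number of eigenvalues of $\hat Y\hat Y^T/n$ above $(1+\sqrt\varrho)^2+\varepsilon$ is eventually at most $r$.

\section{Summary and discussion}\label{sec:disc}
We have determined the minimax rates of noise equalization when the dimensions and leverage scores scale polynomially. Some cases remain open. First, we have no upper bound when $\kappa_1$ or $\beta_2$ is not polynomially small. In particular, the bound on $\hat\x$ alone in~\eqref{eq:old} is available for incoherent $S$ even when $\y$ cannot be estimated, and we do not treat that range. Second, our bounds can differ by a factor of up to $\log^2n$ when the leverage term is within $n^{o(1)}$ of the other terms, and we have not identified the exact rate for a given fixed rank. Finally, Algorithm~\ref{alg} uses the parameters of the class through $\delta$, $K$, and $L$. We have not optimized its constants or tested it numerically.

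\begin{appendices}

\section{Auxiliary results}
We use Burkholder's inequality in the following form: for $k\ge2$, a martingale with increments $d_j$ has $L^k$ norm at most $C_k(\sum_j\|d_j\|_{L^k}^2)^{1/2}$.

\begin{lem}\label{lem:tools}
Suppose that Assumptions~\ref{as:mom} and~\ref{as:lev} hold. Let $\xi$ have independent centered entries whose moments of each order are bounded by constants. Let $v$ and $Q$ be deterministic.
\begin{enumerate}
\item[(a)] The $L^k$ norms of $v^T\xi$ and $\xi^TQ\xi-\E\xi^TQ\xi$ are at most $C_k\|v\|$ and $C_k\|Q\|_F$, respectively.
\item[(b)] If $n^\delta\le d\le n$, $\dim\xi\le d$, $\|v\|^2\le d$, and $\|v\|_\infty\le d^{1/4}$, then $|v^T\xi|\le C\sqrt{d\log n}$ with high probability.
\item[(c)] If $Q$ has at most $m$ columns, then with high probability
\[
\|E\|\le C\sqrt n,\qquad \|EQ\|\le C\sqrt m\,\|Q\|,\qquad \|EE^T-D\{S\one\}\|\le C\sqrt{mn},
\]
with $C$ independent of $t$. The same holds for any fixed submatrix of $E$.
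\item[(d)] $\|U_{I_p}^TU_{I_p}-I/3\|\prec\sqrt{\kappa_1}$ and $\|V_{J_q}^TV_{J_q}-I/3\|\prec\sqrt{\kappa_2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from Burkholder's inequality and Lemma~B.26 in~\cite{baisilverstein}. For (b), truncate the entries at $d^{1/8}$, recenter, and apply Bernstein's inequality. Part (d) is the matrix Bernstein inequality~\cite{tropp}, since the summands and the variance have norm at most $\kappa_1$ (respectively $\kappa_2$).

For (c), truncate the entries at $m^{1/4}$ and recenter. With high probability this changes $E$ by at most $n^{-10}$ in norm. Theorem~1.1 in~\cite{vershynin} states that $\E\|BA\|\le C\|B\|(\sqrt{d_1}+\sqrt{d_2})$ if $BA$ is $d_1\times d_2$, $B$ is deterministic, and $A$ has independent centered entries with bounded fifth moments. Together with Talagrand's inequality for convex Lipschitz functions, it bounds the $L^k$ norms of $\|E\|$ and $\|EQ\|$ by $C\sqrt n$ and $C\sqrt m\|Q\|$ for $k=\sqrt m$. The off-diagonal part of $EE^T$ is the average of $4\Pi EE^T(I-\Pi)$ over all coordinate projections $\Pi$. Since $\Pi E$ and $(I-\Pi)E$ are independent, its operator norm has $L^k$ norm at most $C\sqrt{mn}$. Markov's inequality and part (a), applied to the diagonal, complete the proof.
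\end{proof}

In Appendices~\ref{app:pilot}--\ref{app:upper} we fix a partition into nonempty groups that satisfies (d), and inequalities between random quantities hold with high probability. Each block of $X$ then has rank $r$ and leverage scores at most $4\kappa_1$ and $4\kappa_2$. We use~\eqref{eq:basic} without further mention, and write $A_{i\cdot}$ and $A_{\cdot j}$ for the rows and columns of a matrix $A$.

\section{Proof of Lemma~\ref{lem:pilot}}\label{app:pilot}
Let $U_0,V_0$ be the singular vectors of the signal in the block $W$. Put $\Pi=U_0U_0^T$ and $A=WV_0$. We show by induction that $\|d^{(k)}-a\|_\infty\prec n^{-\zeta}\eta_k$. This holds for $k=0$ because $\eta_0=n^{1+\zeta}$.

Assume it for some $k$, and drop the index $k$. We have
\[
WW^T-D\{d\}=AA^T+N,\qquad N=E_0E_0^T-E_0V_0V_0^TE_0^T-D\{d\}.
\]
Lemma~\ref{lem:tools} gives $\|N\|\prec n^{-\zeta}\eta$ and $N_{ii}=a_i-d_i+O_\prec(\sqrt n+r)$. Let $\bar R=(I+AA^T/\eta)^{-1}$. Since $A=\Pi A+(I-\Pi)E_0V_0$,
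\begin{equation}\label{eq:Rbar}
0\preceq I-\bar R=A(\eta I+A^TA)^{-1}A^T\preceq2\Pi+\frac2\eta(I-\Pi)E_0V_0V_0^TE_0^T(I-\Pi).
\end{equation}
Each entry of $(I-\Pi)E_0V_0$ is $O_\prec(1)$, so $\|(I-\bar R)e_i\|^2\le(I-\bar R)_{ii}\prec\kappa_1+r/\eta\le2\kappa_1$. The expansion $R=\bar R-\bar RN\bar R/\eta+O(\|N\|^2/\eta^2)$ now yields
\[
\eta(1-R_{ii})=N_{ii}+O_\prec\big(\kappa_1\eta+\sqrt{\kappa_1}\,n^{-\zeta}\eta+n^{-2\zeta}\eta\big)=a_i-d_i+O_\prec(n^{-2\zeta}\eta).
\]
Thus $\|d^{(k+1)}-a\|_\infty\prec n^{-2\zeta}\eta_k\le n^{-\zeta}\eta_{k+1}$, which closes the induction. At $k=k_*$ we have $\eta=n^\zeta\sqrt{mn}$, and the first claim follows.

For the second claim, keep $k=k_*$. Since $R^{-1}=\bar R^{-1}+N/\eta$ and $\bar R^{-1}\succeq I$, we have $\hat b_j=(1+O_\prec(n^{-\zeta}))\|\bar R^{1/2}W_{\cdot j}\|^2$. Write $W_{\cdot j}=\xi+(A-E_0V_0)V_0^Te_j$ with $\xi=E_0e_j$. As $\|\bar R^{1/2}A\|\le\sqrt\eta$,
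\[
\|\bar R^{1/2}(W_{\cdot j}-\xi)\|^2\le C\eta\kappa_2\le Cn^{-2\zeta}m.
\]
By~\eqref{eq:Rbar}, $\xi^T(I-\bar R)\xi\prec r+m^2/\eta\le2n^{-\zeta}m$. Finally, $\|\xi\|^2=b_j+O_\prec(\sqrt m)$. These estimates together give the claim. \qed

\section{Proof of Lemma~\ref{lem:iso}}\label{app:iso}
We use the standard combination of Schur complements and martingale differences; see~\cite{baisilverstein}. In this appendix $S$ is the variance matrix of the block, the letters $i$ and $j$ index the first and second groups of coordinates in~\eqref{eq:G}, and the constants $C$ do not depend on $K$.

With $\Lambda=(I-D\{b\}/(z\tau))^{-1}$, the blocks of the symmetric matrix $\G$ are
\[
\G^{11}=\Big(zI+\frac{E_0\Lambda E_0^T-D\{a\}}\tau\Big)^{-1},\quad \G^{21}=\frac{\Lambda E_0^T\G^{11}}{\sqrt\tau},\quad \G^{22}=-\Lambda+\frac{\Lambda E_0^T\G^{11}E_0\Lambda}\tau .
\]
Since $\|\Lambda-I\|\le Cm/\tau$, Lemma~\ref{lem:tools}(c) gives, simultaneously for all $z$,
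\begin{equation}\label{eq:apriori}
\|\G^{11}-z^{-1}I\|\le C/K,\qquad \|E_0\Lambda Q\|\le C\sqrt m\,\|Q\|
\end{equation}
for any fixed $Q$ with at most $m$ columns. Let $\G^{(j)}$ be obtained by deleting coordinate $j$ from $\G^{-1}$, inverting, and padding with zeros. It is independent of column $j$ and obeys the same bounds. In particular, the first block of $\G^{(j)}v$ has norm at most $C$.

Inside expectations, we replace an inverse by zero if it does not exist or has norm larger than $n$. This affects only events of probability $O(n^{-t})$ for every $t$, and it preserves independence. It also allows us to convert the $\prec$ bounds below into moment bounds.

Put $\xi_j=(E_0e_j,0)/\sqrt\tau$ and $\phi_j=e_j-\G^{(j)}\xi_j$. The Schur complement formula gives
\begin{equation}\label{eq:schur}
\G=\G^{(j)}+\G_{jj}\phi_j\phi_j^T,\qquad e_j^T\G=\G_{jj}\phi_j^T,\qquad \frac1{\G_{jj}}=-1+\frac{b_j}{z\tau}-\xi_j^T\G^{(j)}\xi_j .
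\end{equation}
By Lemma~\ref{lem:tools}(a), $\phi_j^Tv-v_j\prec\tau^{-1/2}$ and $\G_{jj}-g_j\prec\sqrt m/\tau\le n^{-1/2}$, where
\[
g_j=-\Big(1+\frac1\tau\sum_iS_{ij}\big(\G^{(j)}_{ii}-z^{-1}\big)\Big)^{-1}.
\]
Therefore,
\begin{equation}\label{eq:influence}
u^T\G v-\big(u^T\G^{(j)}v+g_ju_jv_j\big)\prec\tau^{-1}+\tau^{-1/2}(|u_j|+|v_j|).
\end{equation}
The subtracted expression does not depend on column $j$, and the squares of the right-hand sides sum to $O(1/m)$. Burkholder's inequality gives $u^T(\G-\E\G)v\prec m^{-1/2}$.

It remains to find the mean. Define $\bar g_j$ like $g_j$, with $\E\G_{ii}$ in place of $\G^{(j)}_{ii}$. The preceding bounds give $\G_{jj}-\bar g_j\prec n^{-1/2}$. With $\omega=\max_i|\E\G_{ii}-z^{-1}|$, we also have $|1+\bar g_j|\le Cm\omega/\tau$. If $u$ is supported on the first block, then $\G^{-1}\G=I$ and~\eqref{eq:schur} give
\[
u^Tv=\sum_iu_i(z-a_i/\tau)(\G v)_i+\sum_j(u^T\xi_j)\,\G_{jj}\,\phi_j^Tv .
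\]
Replacing $\G_{jj}$ by $\bar g_j$ costs $\sum_jO_\prec(n^{-1/2}\tau^{-1/2}(|v_j|+\tau^{-1/2}))=O_\prec(m^{-1/2})$. The $j$th term then has mean $-\bar g_j\tau^{-1}\sum_iu_iS_{ij}(\E\G^{(j)}v)_i$. By~\eqref{eq:influence}, replacing $\G^{(j)}$ by $\G$ in these terms costs another $O_\prec(m^{-1/2})$ in total. Hence
\[
u^Tv=\sum_iu_i\Big(z-\frac1\tau\sum_jS_{ij}(1+\bar g_j)\Big)(\E\G v)_i+O_\prec(m^{-1/2}),
\]
and so $|z\,u^T\E\G v-u^Tv|\le C\omega/K^2+O_\prec(m^{-1/2})$. Taking $u=v=e_i$ and $K$ large gives $\omega\prec m^{-1/2}$. This proves the lemma for such $u$.

If $u$ is supported on the second block, then $u^T\G v=\sum_ju_j\G_{jj}\phi_j^Tv$. Since $\E\phi_j^Tv=v_j$, its mean is
\[
\sum_ju_j\bar g_jv_j+O_\prec\Big(n^{-1/2}\sum_j|u_j|(|v_j|+\tau^{-1/2})\Big)=-u^Tv+O_\prec(m^{-1/2}).
\]
The general case follows by linearity. \qed

\section{Proof of Proposition~\ref{prop:gamma}}\label{app:gamma}
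Define
\[
\cU=\begin{bmatrix}U_I&0\\0&V_J\end{bmatrix},\qquad \cD=\frac1{\sqrt\tau}\begin{bmatrix}0&\Sigma\\\Sigma&0\end{bmatrix},\qquad \cW=\begin{bmatrix}I&0\\0&\sqrt{m/\tau}\,I\end{bmatrix}.
\]
The block formulas for $\G$ and~\eqref{eq:apriori} show that, simultaneously for all $z$,
\[
\|\cW\G\cW\|\le C,\qquad\|\cW\G\cU\|\le C,\qquad\|\cU^T(\G-\cM)\cU\|\le CK^{-1/2},
\]
with $C$ independent of $K$. Let $\hat\G$ be defined like $\G$, using $\hat a$ and $\hat b$. By Lemma~\ref{lem:pilot}, $\hat\G^{-1}=\G^{-1}+\cW\Delta\cW$ with $\|\Delta\|\prec n^{-\zeta}$. Thus
\[
\hat\G=\G-\G\cW\Delta(I+\cW\G\cW\Delta)^{-1}\cW\G .
\]
It follows that $\hat\G$ obeys the same three bounds and that $\|\cU^T(\hat\G-\G)\cU\|\prec n^{-\zeta}$.

Let $\cM_r$ be the $2r\times2r$ version of $\cM$, and put $\Xi=\cU^T\hat\G\cU-\cM_r/3$. We use Lemma~\ref{lem:tools}(d), and apply Lemma~\ref{lem:iso} to each of the $2r$ coordinates of $\cU^T(\G-\cM)\cU v$. For deterministic unit $v$, this gives
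\begin{equation}\label{eq:Xi}
\|\Xi\|\le CK^{-1/2},\qquad \|\Xi v\|\prec\sqrt{r/m}+n^{-\zeta}\le2n^{-\zeta}.
\end{equation}
The matrix $T_*=(\cD^{-1}+\cM_r/3)^{-1}$ is the direct sum of the matrices
\[
\frac3{z+s_k^2}\begin{bmatrix}zs_k^2&zs_k\\zs_k&-s_k^2\end{bmatrix},\qquad k=1,\dots,r,
\]
so its norm is bounded by an absolute constant. For large $K$, the matrix $T=(\cD^{-1}+\cU^T\hat\G\cU)^{-1}$ therefore exists for all $z$, has bounded norm, and satisfies $T-T_*=-T\Xi T_*$. From now on $K$ is fixed.

By the Woodbury identity, $\mathcal H=(\hat\G^{-1}+\cU\cD\cU^T)^{-1}$ exists and satisfies
\[
\mathcal H=\hat\G-\hat\G\cU T\cU^T\hat\G,\qquad \mathcal H\cU\cD=\hat\G\cU T,\qquad \cD-\cD\cU^T\mathcal H\cU\cD=T .
\]
Its lower left block is $\sqrt\tau\,\Gamma(z)$. The first identity gives $\|\cW\mathcal H\cW\|\le C$, and hence $\|\Gamma(z)\|\le C/\sqrt m$. The second gives $\|\cW\mathcal H\cU\cD\|\le C$, and the diagonal blocks of this matrix are $\Gamma(z)^TV_J\Sigma$ and $\sqrt{m/\tau}\,\Gamma(z)U_I\Sigma$. The upper right block of the third identity reads
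\[
\Sigma-\Sigma V_J^T\Gamma(z)U_I\Sigma=\sqrt\tau\,T^{12}.
\]
Integration against $\nu$ proves~\eqref{eq:gamma}, and $\Gamma$ is real by conjugation symmetry. By~\eqref{eq:filter}, $M-M_*=\sqrt\tau\oint(T-T_*)^{12}d\nu$. Since $T-T_*$ is symmetric and $T_*$ is deterministic, the last claim follows from~\eqref{eq:Xi} and Minkowski's integral inequality, applied on the event that $T$ is bounded for all $z$. \qed

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
We choose $c_0$ so small that each of the finitely many factors $\Up$ below is $O(n^{\zeta/10})$. Put
\[
\varepsilon_1=\Up\big(\sqrt{\log n/n}+1/m\big)+\beta_1/L^2,\qquad \varepsilon_2=\Up\sqrt{\log n/m}+\beta_2/L^2 .
\]
Both are $O(n^{-\zeta})$. Note that $\tau\kappa_1=Kn\beta_1$ and $\tau\kappa_2=Km\beta_2$.

\subsection{The structure of $\hat S$}
Let $\cF_q$ be the $\sigma$-field generated by the columns outside $J_q$. For $j\in J_q$, we have $\hat S_{\cdot j}=(BY_{\cdot j})\circ(B'Y_{\cdot j})$, where $B$ and $B'$ are $\cF_q$-measurable $m\times m$ matrices with identity diagonal blocks. The other nonzero blocks of $B$ are $-Y^{p,q+1}\Gamma^{p+1,q+1}$, in position $(p,p+1)$. Those of $B'$ are $-Y^{p,q+2}\Gamma^{p+2,q+2}$, in position $(p,p+2)$. In particular, $B\circ B'=I$. Since $E^{p,q+1}$ is independent of $\Gamma^{p+1,q+1}$, Proposition~\ref{prop:gamma} and Lemma~\ref{lem:tools}(c) give $\|B\|\le\Up$.

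Let $F$ and $P$ be the $m\times n$ matrices with columns $BE_{\cdot j}$ and $BX_{\cdot j}$, where $B$ is the matrix for the group containing $j$. Primed matrices are defined using $B'$ and obey the same bounds. Then $\hat S=\bar S+N$, where
\[
\bar S=S+P\circ P',\qquad N=N^{(1)}+N^{(2)},\qquad N^{(1)}=F\circ P'+P\circ F',\qquad N^{(2)}=F\circ F'-S.
\]
Given $\cF_q$, the columns of $N^{(1)}$ and $N^{(2)}$ in $J_q$ are independent over $j$. They are centered, the latter because $B\circ B'=I$. Whenever we condition on $\cF_q$, we work on the $\cF_q$-measurable event where the bounds on $B,B'$ and on the columns of $P,P'$ in $J_q$ hold.

\emph{The signal part.} Let $M$ and $\Theta=\Gamma U_{I_{p+1}}\Sigma$ belong to the block $(p+1,q+1)$. Then $P=Z+Z_1+Z_2$, where
\[
Z=UM_*V^T,\qquad Z_1^{pq}=U_{I_p}(M-M_*)V_{J_q}^T,\qquad Z_2^{pq}=-E^{p,q+1}\Theta V_{J_q}^T .
\]
The matrix $Z$ is deterministic and is the same for $P'$. By~\eqref{eq:filter} and Proposition~\ref{prop:gamma},
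\begin{equation}\label{eq:Z}
\begin{aligned}
\|Z_{i\cdot}\|^2&\le C\tau\ell_i/L^2,&\qquad \|(Z_1)_{i\cdot}\|^2&\prec\Up n^{-2\zeta}\tau\ell_i,\\
\|Z_{\cdot j}\|^2&\le C\tau\ell'_j/L^2,&\qquad \|(Z_1)_{\cdot j}\|^2&\prec\Up n^{-2\zeta}\tau\ell'_j .
\end{aligned}
\end{equation}
Since $\Theta$ has $r$ columns and norm at most $\Up\sqrt{\tau/m}$, Lemma~\ref{lem:tools}(a),(c) gives
\[
\|(Z_2)_{i\cdot}\|^2\le\Up\tau r/m+O_\prec(\Up\tau\sqrt r/m),\qquad \|(Z_2)_{\cdot j}\|^2\le\Up\tau\ell'_j .
\]
Here $\tau\sqrt r/m\le K\sqrt{n\kappa_1}$. With $\rho_{ij}=|P_{ij}|+|P'_{ij}|$, we obtain
\begin{equation}\label{eq:rho}
\|\rho_{i\cdot}\|^2\le\Up(n\beta_1+\sqrt n),\qquad \|\rho_{i\cdot}\|^2\prec\Up n\beta_1,\qquad \|\rho_{\cdot j}\|^2\le\Up\tau\ell'_j\le\Up m\beta_2 .
\end{equation}

Put $S^*=S+Z\circ Z$. For deterministic vectors $v,w$ with bounded entries, we claim that
\begin{equation}\label{eq:bias}
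|((\bar S-S^*)w)_i|\le n^{-\zeta/2}(\tau\ell_i+\sqrt n),\qquad |((\bar S-S^*)^Tv)_j|\le n^{-\zeta/2}\tau\ell'_j .
\end{equation}
Indeed,
\[
\bar S-S^*=\big[(Z+Z_1)\circ(Z+Z_1')-Z\circ Z\big]+Z_2\circ P'+(Z+Z_1)\circ Z_2' .
\]
The bracket is controlled by~\eqref{eq:Z} and the Cauchy--Schwarz inequality. Within the block $(p,q)$, a weighted row or column sum of $Z_2\circ P'$ is a linear form in $E^{p,q+1}$, which is independent of $\Theta$ and of that block of $P'$. By Lemma~\ref{lem:tools}(a), the row sum is $O_\prec(\|\Theta\|\|\rho_{i\cdot}\|)=O_\prec(\Up\sqrt{n\kappa_1})$. The column sum is $O_\prec(\|\Theta\|(\ell'_j)^{1/2}\|\rho_{\cdot j}\|)=O_\prec(\Up\tau\ell'_j/\sqrt m)$. The last term is treated in the same way, using $E^{p,q+2}$.

\emph{The noise part.} For such $v$ and $w$, we next claim that
\begin{equation}\label{eq:noise}
\|Nw\|_\infty\le\Up\sqrt{n\log n},\qquad\|N^Tv\|_\infty\le\Up\sqrt{m\log n},
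\end{equation}
and likewise for $N^{(2)}$. The first bound also holds if $w_j$ is $\cF_q$-measurable for $j\in J_q$.

To see this, condition on $\cF_q$. The contributions of $N^{(1)}$ are $O_\prec(\Up\|\rho_{i\cdot}\|)$ and $O_\prec(\Up\|\rho_{\cdot j}\|)$, which are negligible by~\eqref{eq:rho}. The variables $N^{(2)}_{ij}/\Up$ have bounded moments, so Lemma~\ref{lem:tools}(b) bounds their row sums. For column $j$, let $\xi_p$ be the part of $E_{\cdot j}$ in $I_p$. Then $\sum_{i\in I_p}v_iN^{(2)}_{ij}$ equals $\sum_{i\in I_p}v_i(E_{ij}^2-S_{ij})$ plus three forms $\xi_{p'}^TQ\xi_{p''}$ with $p'\ne p''$ and $\|Q\|\le\Up$. The vector $Q\xi_{p''}$ has norm at most $\Up\sqrt m$ and entries $O_\prec(\Up)$. Thus Lemma~\ref{lem:tools}(b) applies to all four terms, proving~\eqref{eq:noise}.

We also need two cruder bounds. Since $\|F_{i\cdot}\|^2\le\Up n$ and $\|F_{\cdot j}\|^2\le\Up m$,~\eqref{eq:rho} implies
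\begin{equation}\label{eq:abs}
|\hat S|_{\rm av}\le\Up,\qquad |\hat S-S-N^{(2)}|_{\rm av}\le n^{-\zeta},
\end{equation}
where $|\cdot|_{\rm av}$ is the largest average of absolute values over a row or a column. Moreover, $F_{ij}$ and $N^{(2)}_{ij}$ are $O_\prec(\Up)$. For distinct $j,l\in J_q$, the inner product of columns $j$ and $l$ of $N^{(2)}$ is a centered quadratic form in $E_{\cdot j}$, and is $O_\prec(\Up\sqrt m)$. Bounding the Gram matrix of each group in Frobenius norm gives
\begin{equation}\label{eq:op}
\|N^{(2)}\|\prec\Up(nm^2+n^2m)^{1/4}\le\Up n^{1/2}m^{1/4}.
\end{equation}

\subsection{The error in one iteration}
For an $m\times n$ matrix $A$, define
\[
y_A(x)=\tfrac1mA^T(1/x),\qquad x_A(y)=\tfrac1nA(1/y),\qquad \Phi_A(x)=x_A(y_A(x)),\qquad \Psi_A(y)=y_A(x_A(y)).
\]
Let $x$ and $y$ be deterministic, with entries between two positive constants. We prove that
\begin{equation}\label{eq:onestep}
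\|\Phi_{\hat S}(x)-\Phi_S(x)\|_\infty\le C\varepsilon_1,\qquad\|\Psi_{\hat S}(y)-\Psi_S(y)\|_\infty\le C\varepsilon_2 .
\end{equation}
By~\eqref{eq:Z},~\eqref{eq:bias}, and~\eqref{eq:noise}, each $A\in\{S^*,\bar S,\hat S\}$ satisfies
\begin{equation}\label{eq:half}
\|x_A(y)-x_S(y)\|_\infty\le C\varepsilon_1,\qquad\|y_A(x)-y_S(x)\|_\infty\le C\varepsilon_2 .
\end{equation}
By Assumption~\ref{as:var}, all these vectors are bounded away from zero. For any two matrices $A,A'$ among $S,S^*,\bar S,\hat S$, we thus have
\begin{equation}\label{eq:compare}
|\Phi_A(x)_i-\Phi_{A'}(x)_i|\le\frac1n\Big|\sum_j\frac{A_{ij}-A'_{ij}}{y_{A'}(x)_j}\Big|+\frac Cn\sum_j|A_{ij}|\,|y_A(x)_j-y_{A'}(x)_j|,
\end{equation}
and the transposed inequality holds for $\Psi$.

For $(A,A')=(S^*,S)$, the bounds~\eqref{eq:Z} show that~\eqref{eq:compare} is at most $C(\beta_1+r/\sqrt{mn})/L^2\le C\varepsilon_1$. Its transpose is at most $C\varepsilon_2$. For $(A,A')=(\hat S,S^*)$, the transposed inequality bounds the error in the $j$th entry of $\Psi$ by
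\[
C\varepsilon_2+\frac Cm\sum_i|\hat S_{ij}|\Big(\Up\sqrt{\frac{\log n}n}+n^{-\zeta/2}\frac{\tau\ell_i}n\Big).
\]
The first part of the sum is at most $C\varepsilon_2$ by~\eqref{eq:abs}. Since $\hat S_{ij}\prec\Up+\rho_{ij}^2$, the second part is $O_\prec(\Up n^{-\zeta/2}(r/\sqrt{mn}+\beta_2))$. This proves~\eqref{eq:onestep} for $\Psi$.

For $\Phi$, take $(A,A')=(\bar S,S^*)$. By~\eqref{eq:rho} and~\eqref{eq:bias}, the bound~\eqref{eq:compare} is at most $\Up n^{-\zeta/2}(\beta_1+n^{-1/2})\le C\varepsilon_1$. It remains to compare $\hat S$ with $\bar S$, which requires a second-order expansion. Put $\bar y=y_{\bar S}(x)$ and $h=y_N(x)$. Then
\[
\frac{\hat S_{ij}}{\bar y_j+h_j}-\frac{\bar S_{ij}}{\bar y_j}=\frac{N_{ij}}{\bar y_j}-\frac{\bar S_{ij}h_j}{\bar y_j^2}-\frac{N_{ij}h_j}{\bar y_j^2}+O\big(|\hat S_{ij}|h_j^2\big).
\]
We sum over $j\in J_q$, divide by $n$, and condition on $\cF_q$. The first term contributes at most $\Up\sqrt{\log n/n}$ by~\eqref{eq:noise}. Each of the other three expressions is independent over $j$, with $L^k$ norm at most $C_k\Up(1+\rho_{ij}^2)/\sqrt m$. By Burkholder's inequality and~\eqref{eq:rho}, their normalized sums differ from their means by $O_\prec(\Up m^{-1/2}(n^{-1/2}+\beta_1))$, which is at most $C\varepsilon_1$.

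The second term has mean zero, and $|\hat S_{ij}|h_j^2$ has mean at most $\Up(1+\rho_{ij}^2)/m$. For the third term, recall that for symmetric $Q,Q'$ and $\xi=E_{\cdot j}$,
\[
\operatorname{Cov}(\xi^TQ\xi,\xi^TQ'\xi)=2\operatorname{tr}\big(QD\{S_{\cdot j}\}Q'D\{S_{\cdot j}\}\big)+\sum_k(\E\xi_k^4-3S_{kj}^2)Q_{kk}Q'_{kk}.
\]
This is at most $C\operatorname{rank}(Q)\|Q\|\|Q'\|$ in absolute value. The quadratic part of $N_{ij}$ has rank at most two and norm at most $\Up$, and that of $h_j$ has norm at most $\Up/m$. The linear parts of $N_{ij}$ and $h_j$ have $L^2$ norms at most $\Up\rho_{ij}$ and $\Up\|\rho_{\cdot j}\|/m$. Hence
\[
|\E[N_{ij}h_j\mid\cF_q]|\le\Up\Big(\frac1m+\frac{\rho_{ij}}{\sqrt m}+\frac{\|\rho_{\cdot j}\|}m\Big).
\]
By~\eqref{eq:rho} and the Cauchy--Schwarz inequality, the total contribution of the means is at most
\[
\Up\Big(\frac1m+\sqrt{\frac{\beta_1+n^{-1/2}}m}\Big)\le\frac{\Up+\Up^2L^2}m+\frac{\beta_1+n^{-1/2}}{L^2}.
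\]
After enlarging $\Up$ in the definition of $\varepsilon_1$, this proves~\eqref{eq:onestep}.

\subsection{Contraction}
Let $\osc(v)=\max_iv_i-\min_iv_i$. The Jacobian of $\log x\mapsto\log\Phi_A(x)$ is
\[
\mathcal J_A(x)=\frac1{mn}D\{\Phi_A(x)\}^{-1}A\,D\{y_A(x)\}^{-2}A^TD\{x\}^{-1},
\]
and $\mathcal J_A(x)\one=\one$. If $\osc(\log x)\le C$, then every entry of $\mathcal J_S(x)$ is at least $c/m$. Consequently, $\osc(\mathcal J_S(x)v)\le(1-c)\osc(v)$.

Fix $x$ as in~\eqref{eq:onestep}, and let $x'$ be any vector with $\|\log x'-\log x\|_\infty\le n^{-\zeta/2}$. By~\eqref{eq:abs},~\eqref{eq:onestep}, and~\eqref{eq:half}, the three diagonal factors of $\mathcal J_{\hat S}(x')$ are within $\Up n^{-\zeta/2}$ of those of $\mathcal J_S(x)$. Put $D=D\{y_S(x)\}^{-2}$. Using~\eqref{eq:abs} again,
\[
\|\mathcal J_{\hat S}(x')-\mathcal J_S(x)\|_{\infty\to\infty}\le\Up n^{-\zeta/2}+\frac C{mn}\big\|N^{(2)}DS^T+(S+N^{(2)})D(N^{(2)})^T\big\|_{\infty\to\infty}.
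\]
By~\eqref{eq:noise}, the entries of $N^{(2)}DS^T$ are $O_\prec(\Up\sqrt n)$. The rows of $S+N^{(2)}$ have norm $O_\prec(\Up\sqrt n)$, so by~\eqref{eq:op} the second product has $\infty\to\infty$ norm $O_\prec(\Up nm^{3/4})$. The right-hand side is therefore $o(1)$, uniformly in $x'$. The same argument applies to $\Psi$: the entries of the first product are then $O_\prec(\Up\sqrt m)$, and the second product again has norm $O_\prec(\Up nm^{3/4})$. Since the difference of the Jacobians annihilates $\one$, both empirical maps contract $\osc$ by the factor $1-c/2$ in these neighborhoods.

Let $\x^{(k)},\y^{(k)}$ be the deterministic iterates of Step~5 with $S$ in place of $\hat S$. Within each of these vectors, and within $\x$ and $\y$, the ratio of any two entries is at most $\mu_2/c_*$. Since $\Phi_A$ and $\Psi_A$ are homogeneous of degree one, we may rescale the iterates when applying the preceding bounds. A union bound makes those bounds hold at all $O(\log^2n)$ deterministic iterates.

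Set $\Delta_k=\osc(\log\hat\x^{(k)}-\log\x^{(k)})$, so that $\Delta_0=0$. As long as $\Delta_k\le n^{-\zeta/2}$, the next iterate is positive and
\[
\Delta_{k+1}\le(1-c/2)\Delta_k+C\varepsilon_1 .
\]
By induction, $\Delta_k\le C\varepsilon_1$ throughout. The contraction of $\Phi_S$ gives $\osc(\log\x^{(k)}-\log\x)\le C(1-c)^k$, which is negligible at the last step. Hence $\osc(\log\hat\x-\log\x)\le C\varepsilon_1$. The same argument for $\Psi$, started from~\eqref{eq:half}, gives $\osc(\log\hat\y-\log\y)\le C\varepsilon_2$.

Since $\langle\hat\x\rangle=\langle\x\rangle=1$, the bound for $\hat\x$ follows. For $\hat\y$, we have $\hat\y_j=\alpha\y_j(1+O(\varepsilon_2))$ for some $\alpha>0$. By~\eqref{eq:half} and~\eqref{eq:scaling},
\[
1=\langle\hat\x\rangle=\frac1n\sum_j\frac{y_{\hat S}(\one)_j}{\hat\y_j}=\frac{1+O(\varepsilon_2)}{\alpha}\cdot\frac1n\sum_j\frac{y_S(\one)_j}{\y_j}=\frac{1+O(\varepsilon_2)}\alpha .
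\]
Thus $\alpha=1+O(\varepsilon_2)$, which completes the proof. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
It suffices to treat each term separately. For each, we construct two priors on the class whose data distributions are at total variation distance $o(1)$. Under the two priors, an entry of $\y$, or a ratio of two entries of $\x$, differs by a factor of at least $1+ch$. An estimator with error $c'h$ would give a test with both error probabilities at most $1/4$, which is impossible. The corresponding risk is therefore at least $c'h$.

\subsection{The terms without signal}
Let $X=0$. Compare standard Gaussian noise with Gaussian noise in which one uniformly chosen column has variance $1+h$. The $\chi^2$ divergence is $((1-h^2)^{-m/2}-1)/n$, which is $o(1)$ for $h=\sqrt{\log n/m}$. Perturbing a row instead allows $h=\sqrt{\log m/n}$, and $\log m\ge\delta\log n$.

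For the term $1/m$, we may assume $m\le\sqrt{n/\log n}$. Let all rows but the first be standard Gaussian. Let $s_j$ be independent and uniform on $\{1/2,3/2\}$, and let $E_{1j}\sim\mathcal N(0,s_j)$. Regarding the $s_j$ as part of the noise gives a model with $S_{ij}\equiv1$, so $\x_2/\x_1=1$. Regarding them as parameters gives a prior with $S_{1j}=s_j$ and exactly the same data distribution. In that case $\x_2=\dots=\x_m$, and~\eqref{eq:scaling} shows that $\alpha=\x_2/\x_1$ solves
\[
\frac1n\sum_j\varphi(\alpha s_j)=1,\qquad \varphi(s)=\frac{ms}{m-1+s}=s-\frac{s(s-1)}{m-1+s}.
\]
At $\alpha=1$, the left-hand side has mean $1-1/(4m)+O(m^{-2})$ and standard deviation $O(n^{-1/2})=o(1/m)$. Since $0\le\varphi'\le2$, we get $\alpha\ge1+c/m$ with probability $1-o(1)$. We condition the prior on this event.

\subsection{The leverage terms}
Fix an integer $2\le L\le\log n$. We use signals of rank $L+1$; the choice $L=\lfloor\log n\rfloor$ then gives the first assertion of the theorem. In the \emph{column case}, let $f$ be the first column of $Y$ and let $\beta=\beta_2$. In the \emph{row case}, let $f^T$ be the first row and let $\beta=\beta_1$. In either case, let $Y_0$ be the rest of $Y$. For small absolute constants $\theta_*$ and $h_*$, put
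\[
H=\frac{Y_0Y_0^T-nI}{\sqrt{mn}},\qquad\theta=\theta_*n^{-2/L},\qquad h=h_*\min\{1,\theta\beta/L^2\}.
\]

\emph{Matching moments.} Let $\theta_0,\dots,\theta_L$ be the images of the points $\cos(k\pi/L)$ under the increasing affine map from $[-1,1]$ onto $[\theta/L^2,\theta]$. Let $\alpha_k$ be the values at zero of the associated Lagrange polynomials. They alternate in sign. Interpolating monomials and the Chebyshev polynomial of degree $L$ gives
\begin{equation}\label{eq:match}
\sum_k\alpha_k=1,\qquad\sum_k\alpha_k\theta_k^l=0\quad(1\le l\le L),\qquad\sum_k|\alpha_k|=\cosh\Big(L\log\frac{L+1}{L-1}\Big)\le5 .
\end{equation}
For each of the two signs, define
\[
c_k=\sqrt{h\max\{\pm\alpha_k,0\}},\qquad\lambda_k=\sqrt{\theta_k}\,(mn)^{-1/4},\qquad s_\pm=\Big(1+\sum_kc_k^2\Big)^{-1}.
\]
The noise is Gaussian, with variance $s_\pm\in[1/2,1]$ on $f$ and variance one on $Y_0$. Thus $\y_1=s_\pm$ in the column case and $\x_1/\x_2=s_\pm$ in the row case. Since $1/s_+-1/s_-=h$, the two hypotheses are separated as required.

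The signal depends on a collection of vectors $\omega=(u_k,v_k)_{k=0}^L$. It equals $X_0=\sum_k\lambda_ku_kv_k^T$ on $Y_0$ and $s_\pm\sum_kc_kw_k$ on $f$, where $w_k=u_k$ in the column case and $w_k=v_k$ in the row case. Let $\mathbb P_\omega$ be the resulting law of $Y$.

\emph{The priors.} Define the event
\[
\Omega=\begin{cases}\{\|H\|\le C_1,\ \|f\|^2\le C_1m\}&\text{in the column case},\\ \{\|YY^T-nI\|\le C_1\sqrt{mn}\}&\text{in the row case}.\end{cases}
\]
In the row case, $\Omega$ implies $\|H\|\le C_1$ and $\|Y_0f\|\le C_1\sqrt{mn}$. Call $\omega$ \emph{good} if its signal $X$ satisfies~\eqref{eq:leverage}, $\|X\|^2\le\sqrt{mn}$, and, in the column case, $\|Xe_1\|^2\le m$. In the row case $h\le h_*\sqrt{m/n}$, so $n(1-s_\pm)\le\sqrt{mn}$. By Lemma~\ref{lem:tools}(c), we can therefore fix an absolute constant $C_1$ such that $\mathbb P_\omega(\Omega)=1-o(1)$ uniformly over good $\omega$. We require $\theta_*C_1\le1/2$.

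Let $\mathbb Q_\pm$ be the joint law of $(\omega,Y)$ with density proportional to
\[
1_\Omega(Y)\exp\bigg(-\frac{\|f\|^2}{2s_\pm}-\frac{\|Y_0\|_F^2}2+\sum_k\Big[c_kw_k^Tf+\lambda_ku_k^TY_0v_k-\frac{1+n\lambda_k^2}2\|u_k\|^2-\frac{\|v_k\|^2}2\Big]\bigg).
\]
Under $\mathbb Q_\pm$, the law of $Y$ given $\omega$ is $\mathbb P_\omega(\,\cdot\mid\Omega)$. We show below that $\omega$ is good with probability $1-o(1)$. As the prior, we take the law of $\omega$ conditioned on being good. The resulting mixture of the $\mathbb P_\omega$ is then within $o(1)$, in total variation, of the $Y$-marginal of $\mathbb Q_\pm$.

\emph{The marginals are close.} Integrate first over $v_k$ and then over $u_k$. The quadratic form in $u_k$ has matrix $I-\theta_kH$, which lies between $I/2$ and $3I/2$ on $\Omega$. By the definition of $s_\pm$, the marginal density of $Y$ is proportional to
\[
1_\Omega(Y)\,e^{-\|Y\|_F^2/2}\prod_k\det(I-\theta_kH)^{-1/2}\cdot\exp\Big(\frac12\sum_{l\ge1}q_l(Y)\sum_kc_k^2\theta_k^l\Big).
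\]
Here $q_l=f^TH^lf$ in the column case, and $q_l=f^TY_0^TH^{l-1}Y_0f/\sqrt{mn}$ in the row case. In both cases $|q_l|\le C_1^{l+1}n$ on $\Omega$. Only the last exponent depends on the sign. By~\eqref{eq:match}, its two values differ by at most
\[
5hC_1n\sum_{l>L}(C_1\theta)^l=O(1/n).
\]
The two marginals are therefore at total variation distance $O(1/n)$.

\emph{The signal is good.} Let $\mathsf U$ and $\mathsf V$ be the matrices with columns $u_k$ and $v_k$. Given $Y\in\Omega$, the $u_k$ are independent Gaussian vectors with covariances $(I-\theta_kH)^{-1}$. Their means are $c_k(I-\theta_kH)^{-1}f$ in the column case and $c_k\lambda_k(I-\theta_kH)^{-1}Y_0f$ in the row case. The squared norms of these means sum to at most $Cm$. Given $Y$ and $\mathsf U$, the $v_k$ are independent Gaussian vectors with identity covariance. Their means are $\lambda_kY_0^Tu_k$, plus $c_kf$ in the row case.

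For $L+1$ independent centered Gaussian vectors in $\mathbb{R}^d$ with such covariances, the entries of the Gram matrix are within $O_\prec(\sqrt d)$ of their means. This remains true after projecting out any fixed subspace of dimension at most $L+1$, such as the span of the mean vectors. Applying this first to $\mathsf U$ and then to $\mathsf V$, we find that with probability $1-o(1)$ all singular values of $\mathsf U$ lie in $[c\sqrt m,C\sqrt m]$ and all those of $\mathsf V$ lie in $[c\sqrt n,C\sqrt n]$.

Consequently, $\|X_0\|^2\le C\theta\sqrt{mn}$. The signal on $f$ has squared norm at most $Chm$ in the column case and at most $Chn\le Ch_*\sqrt{mn}$ in the row case. The norm conditions thus hold for small $\theta_*$ and $h_*$.

It remains to check~\eqref{eq:leverage}. Recall that $\ell'_j=\min\{\|g\|^2:Xg=Xe_j\}$. In the column case, $Xe_1=X_0g$ with $g=s_\pm\mathsf V(\mathsf V^T\mathsf V)^{-1}(c_k/\lambda_k)_k$. Hence
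\[
\ell'_1\le\frac Cn\sum_k\frac{c_k^2}{\lambda_k^2}\le\frac{ChL^2\sqrt{mn}}{n\theta}\le Ch_*\kappa_2\le\kappa_2 .
\]
In the row case, the same calculation with $\mathsf U$ gives $\ell_1\le ChL^2\sqrt{mn}/(m\theta)\le\kappa_1$. Since the signal on $f$ is a linear combination of the columns (respectively rows) of $X_0$, all other leverage scores of $X$ are at most those of $X_0$. The law $\mathbb Q_\pm$ is invariant under rotating all $u_k$ by one orthogonal matrix and all $v_k$ by another, with $Y_0$ and $f$ rotated accordingly. The column and row spaces of $X_0$ are therefore uniformly distributed subspaces of dimension $L+1$. Their leverage scores are at most $C\log n/m$ and $C\log n/n$ with probability $1-o(1)$. Thus $\omega$ is good with probability $1-o(1)$, and the proof is complete. \qed

\end{appendices}

\end{document}
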